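\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Gc}{{\mathcal G}}
\newcommand{\Lc}{{\mathcal L}}
\newcommand{\Fc}{{\mathcal F}}
\newcommand{\Kc}{{\mathcal K}}
\newcommand{\Pc}{{\mathcal P}}
\newcommand{\Rc}{{\mathcal R}}
\newcommand{\Tc}{{\mathcal T}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{theorem*}{Theorem}

\begin{document}

\title[Inclusions with a contrast of a variable sign]{Eigenvalue asymptotics and the factorization method for inclusions with a contrast of a variable sign}
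\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the difference $T$ of the Neumann-to-Dirichlet operators of a homogeneous body in $\R^d$ and of the same body with a smooth inclusion. The conductivity contrast has a jump at the boundary of the inclusion and may change sign there. We prove that its positive and negative parts do not cancel: the numbers of positive and negative eigenvalues of $T$ are given asymptotically by the masses of the two parts of the boundary with respect to a measure that depends only on the geometry. The same holds for harmonic Toeplitz operators. As an application, we show that $\abs{T}$ determines the inclusion, through a determinant form of the Picard test of the factorization method.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Neumann-to-Dirichlet differences}
Let $\Omega\subset\R^d$, $d\geq2$, be a bounded domain with a $C^\infty$ boundary $\Sigma$. An \emph{inclusion} is a non-empty open set $D$ with a $C^\infty$ boundary $\Gamma$, such that $\overline D\subset\Omega$ and $\Omega\setminus\overline D$ is connected. It may have several components. The \emph{conductivity} $\gamma\in L^\infty(\Omega)$ is positive, bounded away from zero, and equal to $1$ outside $D$. We assume that near $\Gamma$ the restriction $\gamma|_D$ agrees with a function continuous on $\overline D$; the values of $\gamma$ on $\Gamma$ are always taken from inside. The function $\gamma-1$ is called the \emph{contrast}.

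For $g\in L^2(\Sigma)$ with zero mean, put $\Rc_\gamma g=v|_\Sigma$, where
$$
\Div(\gamma\nabla v)=0\ \text{ in }\Omega,\qquad \partial_\nu v=g\ \text{ on }\Sigma,\qquad \int_\Sigma v\,dS=0 .
$$
The solution for $\gamma\equiv1$ is denoted by $u_g$. We study the compact self-adjoint operator
$$
T=\Rc_1-\Rc_\gamma
$$
in $L^2(\Sigma)$, extended by zero to the constants. It satisfies (see e.g. \cite{HU})
\begin{equation}\label{mono}
\int_D(1-\gamma^{-1})\abs{\nabla u_g}^2dx\leq (Tg,g)\leq\int_D(\gamma-1)\abs{\nabla u_g}^2dx .
\end{equation}
We are interested in the small eigenvalues of $T$, and in what the spectral data of $\abs{T}$ say about $D$.

\subsection{The case of a definite contrast}
For an open set $U$ with $\overline U\subset\Omega$, define $T_U\geq0$ by $(T_Ug,g)=\int_U\abs{\nabla u_g}^2dx$. Suppose that $\gamma\geq1+\delta$ in $D$ or $\gamma\leq1-\delta$ in $D$, with $\delta>0$. Then \eqref{mono} gives $cT_D\leq\abs{T}\leq CT_D$. So, up to bounded factors, the eigenvalues of $T$ depend on $D$ alone.

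The same two-sided bound underlies Kirsch's factorization method \cite{Kir,KG}, which was carried over to this setting by Br\"uhl \cite{Br}. Let $\{g_j\}$ be an orthonormal basis of eigenfunctions of $T$, with eigenvalues $\lambda_j$, and let $u_j=u_{g_j}$. A point $z\in\Omega\setminus\Gamma$ belongs to $D$ if and only if the \emph{Picard series}
\begin{equation}\label{picard}
\sum_j\frac{\abs{\nabla u_j(z)}^2}{\abs{\lambda_j}}:=\sup_{\lambda>0}\sum_j\frac{\abs{\nabla u_j(z)}^2}{\abs{\lambda_j}+\lambda}
\end{equation}
is finite. This test uses only $\abs{T}$.

\subsection{The case of a contrast of a variable sign}
If $\gamma-1$ changes sign, \eqref{mono} gives no lower bound for $\abs{T}$. The eigenvalues are exponentially small, and even a partial cancellation between the two signs could change their rate of decay. This leads to two open problems.

The first is to find the eigenvalue asymptotics. It has been studied mostly for the closely related Toeplitz operators with quadratic forms $\int V\abs{u}^2dx$ on harmonic functions $u$, with $V$ compactly supported. Such an operator has infinite rank unless $V=0$ \cite{AR}. Rozenblum \cite{Roz} obtained lower bounds for radial $V$ of a variable sign. Bruneau and Raikov \cite{BR} found the asymptotics in a ball for $V\geq0$ with a radially symmetric support, and left more general domains and symbols for future work. For entire functions of one variable, Pushnitski and Rozenblum \cite{PR} showed that the leading term of the singular value asymptotics is unaffected by the change of sign, if the positive and negative parts of the symbol live on Lipschitz domains with disjoint convex hulls. Their proof multiplies holomorphic functions by a polynomial, an operation that is not available for harmonic functions in $\R^d$, $d\geq3$.

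The second problem is whether the factorization method needs definiteness; see the survey \cite{Har} and, for scattering, \cite{KG}. The known variants for mixed inclusions assume that sets separating the two signs are given in advance \cite{Sch}. The monotonicity method \cite{HU} does handle both signs, but it needs $T$ itself and not just $\abs{T}$. See \cite{GJZ} for a recent comparison of the two methods.

\subsection{Eigenvalue asymptotics}
Let $\Lambda_\Omega$ and $\Lambda_D$ be the Dirichlet-to-Neumann operators of the Laplacian in $\Omega$ and in $D$. Adding to each of them the orthogonal projection onto its kernel, we obtain positive invertible operators $\Theta_\Sigma$ and $\Theta_\Gamma$. For any $g\in L^2(\Sigma)$, let $u_g$ be the harmonic function with the boundary values $\Theta_\Sigma^{-1}g$; this extends the previous definition. Put
\begin{equation}\label{L}
L:L^2(\Sigma)\to L^2(\Gamma),\qquad Lg=\Theta_\Gamma^{1/2}(u_g|_\Gamma).
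\end{equation}
Then $L^*L-T_D$ is non-negative and has finite rank. Let $\phi_j$ be orthonormal eigenfunctions of $LL^*$ with eigenvalues $\sigma_j$, and define a measure on $\Gamma$ by
\begin{equation}\label{mu}
\mu_\lambda(\omega)=\sum_{\sigma_j>\lambda}\int_\omega\abs{\phi_j}^2dS,\qquad \omega\subset\Gamma .
\end{equation}
This measure depends only on $\Omega$, $D$ and $\lambda$. Let
$$
\Gamma_\pm=\{x\in\Gamma\mid \pm(\gamma(x)-1)>0\},
$$
and let $N(\Delta;T)$ be the number of eigenvalues of $T$ in an interval $\Delta$.

\begin{theorem}\label{th1}
Suppose that $\gamma\neq1$ almost everywhere on $\Gamma$. Then
\begin{equation}\label{main}
N((\lambda,\infty);\pm T)=\mu_\lambda(\Gamma_\pm)+o(\abs{\log\lambda}^{d-1}),\qquad\lambda\to+0 .
\end{equation}
If $\gamma\neq1$ everywhere on $\Gamma$, the remainder is $O(\abs{\log\lambda}^{d-5/4})$. Whenever $\Gamma_\pm\neq\varnothing$, the left side of \eqref{main} lies between two positive multiples of $\abs{\log\lambda}^{d-1}$ for all small $\lambda$.
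\end{theorem}

No condition on the shape of $D$ is needed, and $\Gamma_+$ may touch $\Gamma_-$. Adding the two formulas, we get
\begin{equation}\label{total}
N((\lambda,\infty);\abs{T})=N((\lambda,\infty);L^*L)+o(\abs{\log\lambda}^{d-1}).
\end{equation}
So the singular values have the same leading asymptotics as for a definite contrast. The analogue for harmonic Toeplitz operators is Theorem~\ref{th3}.

Theorem~\ref{th1} reduces the problem to the definite case, but we do not prove that $\mu_\lambda(\Gamma_\pm)\abs{\log\lambda}^{1-d}$ always has a limit. In symmetric situations one can say more. If an isometry preserves $\Omega$ and $D$ and interchanges $\Gamma_+$ and $\Gamma_-$, then each sign accounts for one half of \eqref{total}. If $\Omega$ and $D$ are concentric balls of radii $1$ and $\rho$, then
$$
\mu_\lambda(\Gamma_\pm)=\frac{\abs{\Gamma_\pm}}{\abs{\Gamma}}\,\frac{2}{(d-1)!}\Bigl(\frac{\log\lambda}{2\log\rho}\Bigr)^{d-1}(1+o(1)).
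$$

\subsection{The factorization method}
For an open ball $U$ with $\overline U\subset\Omega$, put
$$
I(\lambda,U)=\log\det\bigl(1+(\abs{T}+\lambda)^{-1/2}T_U(\abs{T}+\lambda)^{-1/2}\bigr).
$$
If $\log\det(1+\cdot)$ is replaced by the trace, this becomes the integral over $U$ of the last sum in \eqref{picard}. So $I(\lambda,U)$ is built from the same data as the Picard test.

\begin{theorem}\label{th2}
Suppose that $\gamma\neq1$ almost everywhere on $\Gamma$.

(i) If $U\subset D$, then $I(\lambda,U)=o(\abs{\log\lambda}^d)$ as $\lambda\to+0$.

(ii) If $U\not\subset D$, then $I(\lambda,U)\geq c\abs{\log\lambda}^d$ for some $c>0$ and all small $\lambda$.

\noindent In particular, $\abs{T}$ determines $D$. Moreover, the series \eqref{picard} diverges on a dense $G_\delta$ subset of $\Omega\setminus\overline D$.
\end{theorem}

Thus the determinant form of the test needs no definiteness, in any dimension. We stress that the theorem does not assert convergence of \eqref{picard} inside $D$. That part of the second problem is not decided here.

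Both theorems rest on Section~\ref{s2}, where we show that the spectral projections of $LL^*$ almost commute with multiplication operators. The reason is that the generators of translations, rotations and dilations preserve harmonicity. On $\Gamma$ and $\Sigma$ they act as pseudodifferential operators which are normal to the leading order, and their symbols determine the point $x$. Theorem~\ref{th1} is proved in Section~\ref{s3} and Theorem~\ref{th2} in Section~\ref{s4}.

\subsection{Notation}
We write $E(\Delta;A)$ for the spectral projection of a self-adjoint operator $A$, $\norm{\cdot}_2$ for the Hilbert--Schmidt norm, $\abs{\omega}$ for the surface measure of $\omega$ and $\chi_\omega$ for its indicator function. The outer unit normal to $\Sigma$ or $\Gamma$ is $\nu$. All pseudodifferential operators ($\Psi$DOs) are scalar and classical; we use their calculus as in \cite{Shu}. The operators $\Lambda_\Omega$, $\Lambda_D$ are $\Psi$DOs with the principal symbol $\abs{\xi}$, see e.g. \cite{LU}. Constants $c,C>0$ never depend on the spectral parameter.

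\section{Restriction operators}\label{s2}

Let $A$ map the values on $\Sigma$ of a harmonic function in $\Omega$ to its values on $\Gamma$. In this section
\begin{equation}\label{Lgen}
L=\Theta_1A\Theta_2,
\end{equation}
where $\Theta_1$, $\Theta_2$ are arbitrary invertible elliptic $\Psi$DOs on $\Gamma$ and $\Sigma$. This includes \eqref{L}. The operator $L$ has a smooth kernel. For small $t>0$ we put $n=\abs{\log t}$ and
$$
R=L(L^*L+t)^{-1}L^*,\qquad R'=L^*(LL^*+t)^{-1}L,\qquad P_t=E((t,\infty);LL^*).
$$
The measure \eqref{mu} is $\mu_t(\omega)=\Tr(\chi_\omega P_t)$.

\subsection{A priori estimates}
Let $D_s=\{x\mid\dist(x,D)<s\}$ and $\Omega_s=\{x\in\Omega\mid\dist(x,\Sigma)>s\}$, with $D_0=D$. Fix $s_0>0$ so small that for $0\leq s\leq s_0$ the boundaries of these sets are identified with $\Gamma$ and $\Sigma$ along the normals, and $\overline{D_{s_0}}\subset\Omega_{s_0}$. Let $L(s,s')$ be the operator \eqref{Lgen} for the pair $D_s$, $\Omega_{s'}$, with the same $\Theta_1$, $\Theta_2$.

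\begin{lemma}\label{l1}
Uniformly in $s,s'\in[0,s_0]$, the $j$-th singular value of $L(s,s')$ does not exceed $C\exp(-cj^{1/(d-1)})$. Consequently, for these operators,
\begin{equation}\label{apriori}
\Tr R=\Tr R'\leq Cn^{d-1},\qquad \log\det(1+t^{-1}L^*L)\leq Cn^d .
\end{equation}
\end{lemma}
\begin{proof}
Cover $\overline{D_{s_0}}$ by finitely many balls $B(x_i,r)$ with $\overline{B(x_i,3r)}\subset\Omega_{s_0}$. The harmonic function $u$ with the boundary values $\Theta_2g$ is bounded by $C\norm{g}$ on the balls $B(x_i,3r)$. The requirement that $u$ vanish to order $k$ at all $x_i$ imposes $O(k^{d-1})$ linear conditions on $g$. Under these conditions the expansion in spherical harmonics gives $\norm{u}_{L^2(B(x_i,2r))}\leq C(2/3)^k\norm{g}$. By interior estimates, $\norm{L(s,s')g}\leq C(2/3)^k\norm{g}$. This proves the first claim, and \eqref{apriori} follows by summation over $j$.
\end{proof}

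The next lemma says that, on average, the eigenfunctions with $\sigma_j>t$ have frequency $O(n)$. Its proof is a determinant version of the logarithmic convexity argument of Agmon and Nirenberg \cite{AN}.

\begin{lemma}\label{l2}
One has $\Tr(R\Theta_\Gamma)+\Tr(R'\Theta_\Sigma)\leq Cn^d$.
\end{lemma}
\begin{proof}
1. Let $L_s$ denote either $L(s,0)$ or $L(0,s)^*$, and let $\Theta$ be $\Theta_\Gamma$ or $\Theta_\Sigma$ respectively. Then $\dot L_s=Z_sL_s$, where the dot stands for $d/ds$ and
$$
Z_s=\Theta_1\Lambda_{D_s}\Theta_1^{-1}\qquad\text{or}\qquad Z_s=(\Theta_2^{-1}\Lambda_{\Omega_s}\Theta_2)^* .
$$
In the first case this follows from $\frac{d}{ds}u(x+s\nu)=\partial_\nu u$. In the second case, let $u_s$ be harmonic in $\Omega_s$ with $u_s(x-s\nu)=f(x)$, $x\in\Sigma$. Differentiating this condition, we find that $\dot u_s$ has the boundary values $\Lambda_{\Omega_s}f$, which gives the claim. In both cases $Z_s$ is a smooth family of first order $\Psi$DOs with positive principal symbols.

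2. Put $K=Z_s+Z_s^*$, $R_s=L_s(L_s^*L_s+t)^{-1}L_s^*$ and $\varphi(s)=\log\det(1+t^{-1}L_s^*L_s)$. The first two derivatives of $L_s^*L_s$ are $L_s^*KL_s$ and $L_s^*(K^2+K_1)L_s$, where $K_1=\dot K+\frac12[K,Z_s-Z_s^*]$ has order at most one. Therefore
$$
\dot\varphi=\Tr(R_sK),\qquad \ddot\varphi=\Tr(R_sK^2)-\Tr(R_sKR_sK)+\Tr(R_sK_1).
$$
Since $0\leq R_s\leq1$, we have $\Tr(R_sKR_sK)\leq\Tr(R_sK^2)$, and so $\ddot\varphi\geq-C\Tr(R_s\Theta)$.

3. By G{\aa}rding's inequality and \eqref{apriori}, for a suitable constant $C_1$,
$$
\psi(s):=\dot\varphi(s)+C_1n^{d-1}\geq c\Tr(R_s\Theta)\geq0 .
$$
Thus $\dot\psi\geq-C\psi$, and $\psi(s)\geq e^{-Cs}\psi(0)$. On the other hand, $\int_0^{s_0}\psi\,ds\leq Cn^d$ by \eqref{apriori}. Hence $\psi(0)\leq Cn^d$. It remains to note that $R_0=R$ in the first case and $R_0=R'$ in the second.
\end{proof}

\subsection{The projection onto the graph}
Let $M=\Gamma\cup\Sigma$, so that $L^2(M)=L^2(\Gamma)\oplus L^2(\Sigma)$. Let $\Gc$ be the orthogonal projection onto the subspace $\{(Lg,\sqrt t\,g)\mid g\in L^2(\Sigma)\}$. Then
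\begin{equation}\label{Q}
Q:=\Gc-(0\oplus1)=\begin{pmatrix}R&S\\ S^*&-R'\end{pmatrix},\qquad S=\sqrt t\,L(L^*L+t)^{-1}.
\end{equation}
The operator $Q$ has a smooth kernel. Also, $SS^*=R(1-R)$ and $Q^2=R\oplus R'$, so that
\begin{equation}\label{Qnorm}
\norm{Q}\leq1,\qquad\norm{Q}_2\leq Cn^{(d-1)/2}.
\end{equation}

Let $X$ be one of the vector fields
\begin{equation}\label{fields}
\partial_j,\qquad x_i\partial_j-x_j\partial_i,\qquad x\cdot\nabla .
\end{equation}
If $u$ is harmonic, so is $Xu$. On $\Sigma$ and $\Gamma$, the values of $Xu$ are obtained from those of $u$ by the operators
$$
X_\Sigma=(X\cdot\nu)\Lambda_\Omega+X^{\mathrm{tan}},\qquad X_\Gamma=(X\cdot\nu)\Lambda_D+X^{\mathrm{tan}},
$$
where $X^{\mathrm{tan}}$ is the tangential part of $X$. Thus $X_\Gamma A=AX_\Sigma$. Put
$$
Y=Y_\Gamma\oplus Y_\Sigma,\qquad Y_\Gamma=\Theta_1X_\Gamma\Theta_1^{-1},\qquad Y_\Sigma=\Theta_2^{-1}X_\Sigma\Theta_2 .
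$$
Then $Y_\Gamma L=LY_\Sigma$. Identifying covectors on $M$ with tangent vectors, we see that $Y$ is a first order $\Psi$DO on $M$ with the principal symbol
\begin{equation}\label{symbol}
X(x)\cdot\zeta,\qquad\zeta=\abs{\xi}\nu(x)+i\xi .
\end{equation}

The trace identity in the following proof is classical in the theory of almost normal operators, cf. \cite{BS}.

\begin{lemma}\label{l3}
For each of the fields \eqref{fields}, $\norm{[Q,Y]}_2=\norm{[Q,Y^*]}_2\leq Cn^{d/2}$.
\end{lemma}
\begin{proof}
The relation $Y_\Gamma L=LY_\Sigma$ shows that $(1-\Gc)Y\Gc=0$ on $C^\infty(M)$. Since $Y$ commutes with $0\oplus1$, the smoothing operator $F=[Q,Y]$ satisfies
$$
F=[\Gc,Y]=\Gc Y(1-\Gc),\qquad F^*=(1-\Gc)Y^*\Gc=-[Q,Y^*].
$$
By the cyclicity of the trace,
$$
\Tr(Q[Y,Y^*])=\Tr(FY^*)=\Tr\bigl(F(1-\Gc)Y^*\Gc\bigr)=\norm{F}_2^2 .
$$
The left side equals $\Tr(R[Y_\Gamma,Y_\Gamma^*])-\Tr(R'[Y_\Sigma,Y_\Sigma^*])$. The two commutators are self-adjoint $\Psi$DOs of order at most one, so Lemma~\ref{l2} gives the result.
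\end{proof}

\begin{lemma}\label{l4}
For any $a\in C^\infty(M)$, one has $\norm{[Q,a]}_2^2=O(n^{d-5/4})$.
\end{lemma}
\begin{proof}
1. Extend $a$ to a function in $C_0^\infty(\R^d)$ and write it as a Fourier integral. By Duhamel's formula, $\norm{[Q,e^{i\eta\cdot x}]}_2\leq\norm{[Q,\eta\cdot x]}_2$. So it suffices to treat $a=x_i$.

Let $Y_j$ correspond to the field $\partial_j$, and put $H=\sum_jY_j^*Y_j$. This is a non-negative elliptic $\Psi$DO with the principal symbol $\abs{\zeta}^2=2\abs{\xi}^2$. By \eqref{symbol} and the identity
$$
x_i\abs{\zeta}^2=\sum_j\overline{\zeta_j}\,(x_i\zeta_j-x_j\zeta_i)+\overline{(x\cdot\zeta)}\,\zeta_i ,
$$
we have
\begin{equation}\label{xH}
x_iH=\sum_\alpha Y_\alpha^*\widetilde Y_\alpha+Z .
\end{equation}
Here the sum is finite, $Y_\alpha$ and $\widetilde Y_\alpha$ correspond to fields from \eqref{fields}, and $Z$ is a $\Psi$DO of order at most one.

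2. Put $W=(H+\kappa^2)^{-1}$, $\kappa\geq1$. By ellipticity, for any fixed first order $\Psi$DOs $Z_1$, $Z_2$ and any fixed second order $\Psi$DO $Z_3$,
\begin{equation}\label{W}
\norm{Z_1W}+\norm{WZ_1}\leq C/\kappa,\qquad\norm{Z_1WZ_2}+\norm{Z_3W}\leq C .
\end{equation}
Write $x_i=x_iHW+\kappa^2x_iW$ and use \eqref{xH} together with $\widetilde Y_\alpha W=W\widetilde Y_\alpha+W[H,\widetilde Y_\alpha]W$. Since $[H,\widetilde Y_\alpha]$ has order at most two, we obtain
\begin{equation}\label{x}
x_i=\sum_\alpha Y_\alpha^*W\widetilde Y_\alpha+\kappa^2x_iW+O_\kappa,\qquad\norm{O_\kappa}\leq C/\kappa .
\end{equation}

3. We estimate the commutator of $Q$ with each term in \eqref{x}. Omitting the index $\alpha$, we have
\begin{gather*}
[Q,Y^*W\widetilde Y]=[Q,Y^*]W\widetilde Y+Y^*W[Q,\widetilde Y]-Y^*W[Q,H]W\widetilde Y,\\
[Q,H]=\sum_j\bigl([Q,Y_j^*]Y_j+Y_j^*[Q,Y_j]\bigr).
\end{gather*}
By Lemma~\ref{l3} and \eqref{W}, $\norm{[Q,Y^*W\widetilde Y]}_2\leq Cn^{d/2}/\kappa$. By \eqref{Qnorm}, the same bound holds for $[Q,O_\kappa]$.

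For $\rho\geq1$, the projection $E([0,\rho^2];H)$ has rank $O(\rho^{d-1})$, and $\kappa^2W\leq\kappa^2/\rho^2$ on the orthogonal complement of its range. Since $\norm{\kappa^2W}\leq1$, we get
$$
\norm{[Q,\kappa^2x_iW]}_2\leq C\rho^{(d-1)/2}+Cn^{(d-1)/2}\kappa^2/\rho^2 .
$$
Take $\kappa=n^{5/8}$ and $\rho=n^{3/4}$. Then all these bounds are $O(n^{(d-1)/2-1/8})$.
\end{proof}

\subsection{The spectral projections of $LL^*$}
Part (i) of the next lemma plays the role of \cite[Lemma~3.1]{PR}.

\begin{lemma}\label{l5}
(i) For any fixed $K>1$, $\rank(P_{t/K}-P_{Kt})=O(n^{d-5/4})$.

(ii) For all Borel sets $\omega\subset\Gamma$, one has $\mu_t(\omega)\leq C\abs{\omega}^{1/d}n^{d-1}$.

(iii) For any fixed Borel set $\omega\subset\Gamma$, $\norm{[P_t,\chi_\omega]}_2^2=o(n^{d-1})$. If $\omega$ is a union of components of $\Gamma$, this quantity is $O(n^{d-5/4})$.
\end{lemma}
\begin{proof}
1. Apply Lemma~\ref{l4} to $a=\chi_\Gamma$. By \eqref{Q}, this gives
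\begin{equation}\label{plunge}
\Tr R(1-R)=\norm{S}_2^2=O(n^{d-5/4}).
\end{equation}
An eigenvalue $\sigma$ of $LL^*$ contributes $\sigma t(\sigma+t)^{-2}$ to this trace, whence (i).

2. Let $E_\rho=E([0,\rho];\Theta_\Gamma)$. For $\rho\geq c$, its kernel is $O(\rho^{d-1})$ on the diagonal. Since $P_t\leq2R$, Lemma~\ref{l2} yields
$$
\mu_t(\omega)=\norm{\chi_\omega P_t}_2^2\leq2\norm{\chi_\omega E_\rho}_2^2+2\norm{(1-E_\rho)P_t}_2^2\leq C\abs{\omega}\rho^{d-1}+Cn^d/\rho .
$$
Taking $\rho=n\abs{\omega}^{-1/d}$, we obtain (ii).

3. Since $\min(r,1-r)\leq2r(1-r)$ on $[0,1]$, we have $\norm{P_t-R}_2^2\leq2\Tr R(1-R)$. Let $a\in C^\infty(\Gamma)$ be extended by zero to $\Sigma$. Then $[R,a]$ is a block of $[Q,a]$. So Lemma~\ref{l4} and \eqref{plunge} give $\norm{[P_t,a]}_2^2=O(n^{d-5/4})$, which proves the second claim in (iii).

For a general $\omega$, choose a smooth $a$ with $0\leq a\leq1$ which equals $\chi_\omega$ outside a set $\omega'$ of arbitrarily small measure. Then $\norm{[P_t,a-\chi_\omega]}_2^2\leq4\mu_t(\omega')$, and (ii) gives the first claim.
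\end{proof}

\section{Contrasts of a variable sign}\label{s3}

Here we prove Theorem~\ref{th1} and its analogue for Toeplitz operators.

\subsection{The operators $L^*BL$}
In this subsection $L$ is as in \eqref{Lgen}, and $B$ is a bounded self-adjoint operator in $L^2(\Gamma)$. We assume that $B-b$ is compact for some real function $b\in C(\Gamma)$ which is non-zero almost everywhere. For $\eps\in(0,1)$, put $\omega_\pm=\{\pm b>2\eps\}$.

We write $r(t)$ for various quantities which, for fixed $\eps$, are $o(n^{d-1})$ in general, and $O(n^{d-5/4})$ if $\min\abs{b}>2\eps$. In the latter case $\omega_\pm$ are unions of components of $\Gamma$.

\begin{lemma}\label{l6}
There are subspaces $\Fc_\pm(t)\subset\Ran P_t$ such that
$$
\dim\Fc_\pm(t)\geq\mu_t(\omega_\pm)-r(t),\qquad\pm(B\phi,\phi)\geq\eps\norm{\phi}^2\quad\forall\phi\in\Fc_\pm(t).
$$
\end{lemma}
\begin{proof}
By symmetry, we only consider the sign $+$. The operator $G=P_t\chi_{\omega_+}P_t$ satisfies $0\leq G\leq1$ and $\Tr G=\mu_t(\omega_+)$. By Lemma~\ref{l5}(iii),
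$$
\Tr(G-G^2)=\norm{(1-P_t)\chi_{\omega_+}P_t}_2^2=r(t).
$$
For $\eta\in(0,1)$, the eigenvalues of $G$ in $[0,1-\eta]$ add up to at most $\eta^{-1}\Tr(G-G^2)$. Hence $\Ran E((1-\eta,1];G)$ has dimension at least $\mu_t(\omega_+)-r(t)/\eta$. On this subspace, $\norm{(1-\chi_{\omega_+})\phi}^2\leq\eta\norm{\phi}^2$. If $\eta$ is small in terms of $\eps$ and $\max\abs{b}$, this implies $(b\phi,\phi)\geq\frac32\eps\norm{\phi}^2$.

Finally, $\abs{((B-b)\phi,\phi)}\leq\frac12\eps\norm{\phi}^2$ on a subspace of finite codimension, independent of $t$. We take the intersection of the two subspaces.
\end{proof}

The variational scheme of the next proof follows \cite[Section~3.2]{PR}.

\begin{lemma}\label{l7}
As $t\to+0$,
$$
N((t,\infty);\pm L^*BL)=\mu_t(\{\pm b>0\})+o(n^{d-1}).
$$
If $b$ has no zeros, the remainder is $O(n^{d-5/4})$.
\end{lemma}
\begin{proof}
1. It suffices to consider the sign $+$. Put $P'_t=E((t,\infty);L^*L)$. The operator $L$ maps $\Ran P'_t$ bijectively onto $\Ran P_t$. If $0\neq g\in\Ran P'_{t/\eps}$ and $Lg\in\Fc_+(t/\eps)$, then
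$$
(BLg,Lg)\geq\eps\norm{Lg}^2>t\norm{g}^2 .
$$
By the min-max principle, Lemma~\ref{l6} and Lemma~\ref{l5}(i),
\begin{equation}\label{lower}
N((t,\infty);L^*BL)\geq\mu_t(\omega_+)-r(t).
\end{equation}

2. Put $K=1+\norm{B}+\norm{B}^2/\eps$. Consider the vectors $g=g_1+g_2$ with
$$
g_1\in\Ran P'_t,\qquad Lg_1\in\Fc_-(t),\qquad g_2\perp\Ran P'_{t/K}.
$$
They form a subspace of codimension $\rank P_{t/K}-\dim\Fc_-(t)$. Since $g_1\perp g_2$, we have
$$
(BLg,Lg)\leq-\eps\norm{Lg_1}^2+2\norm{B}\norm{Lg_1}\norm{Lg_2}+\norm{B}\norm{Lg_2}^2\leq K\norm{Lg_2}^2\leq t\norm{g}^2 .
$$
Using the same two lemmas, we get
\begin{equation}\label{upper}
N((t,\infty);L^*BL)\leq\mu_t(\Gamma\setminus\omega_-)+r(t).
\end{equation}

3. We have $\omega_+\subset\{b>0\}\subset\Gamma\setminus\omega_-$. By Lemma~\ref{l5}(ii), the main terms in \eqref{lower} and \eqref{upper} differ by
\begin{equation}\label{middle}
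\mu_t(\{\abs{b}\leq2\eps\})\leq C\abs{\{\abs{b}\leq2\eps\}}^{1/d}n^{d-1}.
\end{equation}
The surface measure on the right tends to zero as $\eps\to0$. If $b$ has no zeros, it vanishes for small $\eps$.
\end{proof}

\subsection{Two auxiliary statements}
From now on $L$ is the operator \eqref{L}, unless stated otherwise.

\begin{lemma}\label{l8}
One has $T=L^*BL$, where $B$ is bounded and self-adjoint, and $B-b$ is compact for $b=2(\gamma-1)/(\gamma+1)\big|_\Gamma$.
\end{lemma}
\begin{proof}
1. Let $\Lambda_\gamma$ be the Dirichlet-to-Neumann operator of $\Div\gamma\nabla$ in $D$, and put $\delta=\Lambda_\gamma-\Lambda_D$. Let $\Lambda_e\geq0$ be the Dirichlet-to-Neumann operator on $\Gamma$ of the Laplacian in $\Omega\setminus\overline D$, with the Neumann condition on $\Sigma$. Let $\Pi$ be the orthogonal projection onto the constants on $\Gamma$. Then $\Lambda=\Lambda_\gamma+\Lambda_e+\Pi$ is an isomorphism of $H^{1/2}(\Gamma)$ onto $H^{-1/2}(\Gamma)$, and $\delta$ annihilates constants.

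Let $g$ have zero mean, and let $v$ be the solution defining $\Rc_\gamma g$. Denote the traces of $u_g$ and $v-u_g$ on $\Gamma$ by $f$ and $w$. Continuity of the flux across $\Gamma$ means that $(\Lambda_\gamma+\Lambda_e)w=-\delta f$. Thus $w=-\Lambda^{-1}\delta f$ up to a constant. By Green's formula,
$$
(Tg,g)=\int_D(\gamma-1)\nabla v\cdot\nabla\overline{u_g}\,dx=(\delta(f+w),f)=((\delta-\delta\Lambda^{-1}\delta)f,f).
$$
Adding a constant to $g$ changes neither the first nor the last expression. So $T=L^*BL$ with $B=(\delta-\delta\Lambda^{-1}\delta)^\flat$, where $Z^\flat=\Theta_\Gamma^{-1/2}Z\Theta_\Gamma^{-1/2}$.

2. Modulo compact operators, $\Lambda_D^\flat\equiv\Lambda_e^\flat\equiv1$ and $\Lambda_\gamma^\flat\equiv\gamma|_\Gamma$. For $\gamma\in C^\infty(\overline D)$ this follows from the principal symbols. It extends to $\gamma\in C(\overline D)$, because $\Lambda^\flat_\gamma$ is norm continuous with respect to uniform convergence of $\gamma$. A change of $\gamma$ on a compact subset of $D$ changes $\Lambda_\gamma^\flat$ by a compact operator, by the Caccioppoli inequality and Rellich's theorem. Therefore $B\equiv(\gamma-1)-(\gamma-1)^2/(\gamma+1)=b$.
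\end{proof}

For the lower bounds we need the following quantitative Runge theorem; see also \cite[Section~6]{Lev}, and \cite{RS} for general elliptic equations.

\begin{theorem*}[\cite{BL}]
Let $K\subset\R^d$ be a compact set with a connected complement, and let $O\supset K$ be open. There is $\theta<1$ such that, for every $w$ harmonic in $O$, the distance $d_k(w)$ in $C(K)$ from $w$ to the harmonic polynomials of degree at most $k$ satisfies $\limsup_{k\to\infty} d_k(w)^{1/k}\leq\theta$.
\end{theorem*}

By the uniform boundedness principle, $d_k(w)\leq C\theta_1^k\sup_O\abs{w}$ for any fixed $\theta_1\in(\theta,1)$.

\begin{lemma}\label{l9}
Let $K\subset\Omega$ be compact with $\R^d\setminus K$ connected, and let $U$ be a ball with $\overline U\subset\Omega\setminus K$. There are constants $c,C_0>0$ and, for all large integers $k$, subspaces $\Lc_k\subset L^2(\Sigma)$ with $\dim\Lc_k\geq ck^{d-1}$, such that
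$$
\sup_K\abs{u_g}\leq e^{-k}\norm{\nabla u_g}_{L^2(U)},\qquad\norm{g}\leq e^{C_0k}\norm{\nabla u_g}_{L^2(U)},\qquad\forall g\in\Lc_k .
$$
\end{lemma}
\begin{proof}
Let $U'$ be a closed ball, disjoint from $K$, with $\overline U$ in its interior. The complement of $K\cup U'$ is connected. Consider the harmonic polynomials of degree at most $k$ which vanish at the centre of $U$. Choose a basis $p_1,\dots,p_m$ of this space, orthonormal with respect to the Dirichlet integral over $U$. Then $ck^{d-1}\leq m\leq Ck^{d-1}$, and $\abs{p_j}\leq C^k$ on a fixed neighbourhood of $U'$.

Apply the above theorem to the function equal to $p_j$ near $U'$ and to zero near $K$. We obtain harmonic polynomials $q_j$ of degree $O(k)$ with $\abs{q_j-p_j}\leq e^{-2k}$ on $U'$ and $\abs{q_j}\leq e^{-2k}$ on $K$. A polynomial of degree $O(k)$ which is bounded by $C^k$ on a ball has norm $e^{O(k)}$ in $C^1(\overline\Omega)$. Hence, for large $k$, any $q=\sum_ja_jq_j$ with $\sum_j\abs{a_j}^2=1$ satisfies
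$$
\norm{\nabla q}_{L^2(U)}\geq1/2,\qquad\sup_K\abs{q}\leq\sqrt m\,e^{-2k},\qquad\norm{q}_{C^1(\overline\Omega)}\leq e^{Ck}.
$$
Let $\Lc_k$ consist of the functions $g=\Theta_\Sigma(q|_\Sigma)$, with $q$ in the span of the $q_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{th1}}
Formula \eqref{main} and the improved remainder follow from Lemmas~\ref{l7} and~\ref{l8}. The upper bound of order $\abs{\log\lambda}^{d-1}$ follows from Lemma~\ref{l1}.

To prove the lower bound, let $x_0\in\Gamma_+$. Choose a small $r>0$ such that $\gamma-1$ is bounded below by a positive constant on $D\cap B(x_0,r)$. For small $s<r/2$, the set $K=\overline{D_s}\setminus B(x_0,r/2)$ has a connected complement, and its interior contains $\overline D\setminus B(x_0,r)$. Take a ball $U\subset D\cap B(x_0,r/4)$. By \eqref{mono}, interior estimates and Lemma~\ref{l9}, for large $k$ we have
$$
(Tg,g)\geq c\norm{\nabla u_g}^2_{L^2(U)}-C\sup_K\abs{u_g}^2\geq\tfrac c2e^{-2C_0k}\norm{g}^2,\qquad\forall g\in\Lc_k .
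$$
Taking for $k$ the integer part of $\abs{\log\lambda}/(4C_0)$, we get $N((\lambda,\infty);T)\geq c\abs{\log\lambda}^{d-1}$ for small $\lambda$. For $-T$, use a point of $\Gamma_-$ and the other inequality in \eqref{mono}. \qed

\subsection{Harmonic Toeplitz operators}
Let $V$ be a real bounded function which vanishes outside $D$ and whose restriction to $D$ agrees near $\Gamma$ with a function continuous on $\overline D$. Let $\Tc_V$ be the operator with the quadratic form $\int V\abs{u}^2dx$ in the space of harmonic functions $u\in L^2(\Omega)$. Denote by $\Pc_\Omega$, $\Pc_D$ the operators of harmonic extension from the boundary, acting between the $L^2$ spaces. Put $J_\Omega=\Pc_\Omega^*\Pc_\Omega$ and $J_D=\Pc_D^*\Pc_D$.

\begin{theorem}\label{th3}
The assertions of Theorem~\ref{th1} remain true if $T$ is replaced by $\Tc_V$, the contrast $\gamma-1$ is replaced by $V$, and $\mu_\lambda$ is constructed from $L=J_D^{1/2}AJ_\Omega^{-1/2}$. In particular, if $V\neq0$ almost everywhere on $\Gamma$, then
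$$
N((\lambda,\infty);\abs{\Tc_V})=N((\lambda,\infty);\Tc_{\chi_D})+o(\abs{\log\lambda}^{d-1}).
$$
\end{theorem}
\begin{proof}
We use the following facts from \cite[Section~3.2]{BR}. The operators $J_\Omega$, $J_D$ are invertible elliptic $\Psi$DOs of order $-1$. The operator $\Pc_\Omega J_\Omega^{-1/2}$ extends to a unitary map of $L^2(\Sigma)$ onto the harmonic functions in $L^2(\Omega)$, and similarly for $D$. For $V\in C^\infty(\overline D)$, the operator $B=J_D^{-1/2}\Pc_D^*V\Pc_DJ_D^{-1/2}$ is a $\Psi$DO of order zero with the principal symbol $V|_\Gamma$.

Thus $\Tc_V$ is unitarily equivalent to $L^*BL$. Moreover, $\norm{B}\leq\sup\abs{V}$, and $B$ is compact if $V$ has a compact support in $D$. So $B-V|_\Gamma$ is compact for all our symbols, and Lemma~\ref{l7} applies. The lower bound follows from Lemma~\ref{l9} as in the previous proof. One only needs to add that $\norm{u_g}_{L^2(\Omega)}\leq C\norm{g}$, and that $\norm{\nabla u_g}_{L^2(U)}$ is controlled by the $L^2$ norm of $u_g$ on a slightly larger ball.
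\end{proof}

\section{Application to the factorization method}\label{s4}

Throughout this section, $L$ is given by \eqref{L}, $T_0=L^*L$, and the hypothesis of Theorem~\ref{th2} is assumed.

\subsection{A resolvent estimate}
For $t>0$, put $Z_t=tL(T^2+t^2)^{-1}L^*$. For a definite contrast, the part of $L^*L$ coming from $T_D$ is controlled by $\abs{T}$. In general we have the following substitute.

\begin{lemma}\label{l10}
For any $\eta>0$ there is a constant $C_\eta$ such that
$$
N((C_\eta,\infty);Z_t)\leq\eta\abs{\log t}^{d-1},\qquad0<t\leq1 .
$$
\end{lemma}
\begin{proof}
1. Since $\norm{Z_t}\leq\norm{L}^2/t$, it suffices to consider small $t$. Let $B_t$ be the operator $P_tBP_t$ in $\Ran P_t$, and put $\Kc=\Ran E((-\eps,\eps);B_t)$. By Lemma~\ref{l6} and the min-max principle,
$$
\dim\Kc\leq\mu_t(\{\abs{b}\leq2\eps\})+r(t).
$$
By \eqref{middle}, we can fix $\eps$ so that $\dim\Kc\leq\eta\abs{\log t}^{d-1}$ for all small $t$.

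2. Let $h\in L^2(\Sigma)$, $g=(T-it)^{-1}h$ and $\phi=Lg$. Then $\norm{g}\leq\norm{h}/t$, and so
$$
\norm{(1-P_t)\phi}\leq\sqrt t\,\norm{g}\leq\norm{h}/\sqrt t .
$$
Next, $L^*B\phi=h+itg$, and $\norm{L^*\psi}\geq\sqrt t\,\norm{P_t\psi}$ for every $\psi$. Hence $\norm{P_tB\phi}\leq2\norm{h}/\sqrt t$. These two bounds give
$$
\norm{B_tP_t\phi}\leq(2+\norm{B})\norm{h}/\sqrt t .
$$
If $P_t\phi\perp\Kc$, we conclude that $\sqrt t\,\norm{\phi}\leq C_\eps\norm{h}$. Thus the operator $S_t=\sqrt t\,L(T-it)^{-1}$ has norm at most $C_\eps$ on a subspace of codimension at most $\dim\Kc$. Since $Z_t=S_tS_t^*$, the lemma follows.
\end{proof}

\subsection{Comparison of determinants}
Now let $n=\abs{\log\lambda}$. For a trace class operator $G\geq0$, put
\begin{equation}\label{Phi}
\Phi(G)=\log\det(1+\lambda^{-1}G)=\int_0^\infty N((s,\infty);G)\,\frac{ds}{s+\lambda}.
\end{equation}
The functional $\Phi$ is non-decreasing. For a trace class operator $G'\geq0$,
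\begin{equation}\label{submod}
\Phi(G+G')-\Phi(G)=\log\det\bigl(1+G'^{1/2}(G+\lambda)^{-1}G'^{1/2}\bigr).
\end{equation}
So this difference does not increase when $G$ increases. Note that
$$
I(\lambda,U)=\Phi(\abs{T}+T_U)-\Phi(\abs{T}).
$$

\begin{lemma}\label{l11}
As $\lambda\to+0$,
$$
\Phi(\abs{T})=\Phi(T_0)+o(n^d),\qquad\Phi(\abs{T}+T_0)=\Phi(\abs{T})+o(n^d).
$$
\end{lemma}
\begin{proof}
1. The first relation follows by inserting \eqref{total} into \eqref{Phi}. The interval $0<s<\lambda$ contributes only $O(n^{d-1})$.

2. We have $\Phi(\abs{T}+T_0)-\Phi(\abs{T})=\log\det(1+Z)$ with $Z=L(\abs{T}+\lambda)^{-1}L^*$. Fix an integer $m\geq1$ and put $t_k=\lambda^{1-k/m}$, $k=0,\dots,m$. For $0\leq x\leq\norm{T}$,
$$
\frac1{x+\lambda}\leq C\lambda^{-1/m}\sum_{k=0}^m\frac{t_k}{x^2+t_k^2}.
$$
To see this, keep only the term $k=0$ if $x\leq\lambda$, the $k$-th term if $t_{k-1}\leq x\leq t_k$, and the last term if $x\geq1$. It follows that $Z\leq C\lambda^{-1/m}\sum_kZ_{t_k}$.

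Apply Lemma~\ref{l10} with $\eta=m^{-2}$, and Weyl's inequality for the eigenvalues of a sum. We find that all eigenvalues of $Z$, except at most $2m^{-1}n^{d-1}$ of them, are bounded by $C_m\lambda^{-1/m}$.

3. We also have $Z\leq\lambda^{-1}LL^*$. So every eigenvalue of $Z$ is at most $C/\lambda$. By Lemma~\ref{l1}, there is a constant $C_1$, independent of $m$, such that the eigenvalues of $Z$ after the first $C_1n^{d-1}$ add up to at most $1$. Therefore
$$
0\leq\log\det(1+Z)\leq\frac{2+C_1}{m}\,n^d+O_m(n^{d-1}).
$$
Since $m$ is arbitrary, the second relation follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th2}}
1. If $U\subset D$, then $T_U\leq T_D\leq T_0$. By Lemma~\ref{l11},
$$
0\leq I(\lambda,U)\leq\Phi(\abs{T}+T_0)-\Phi(\abs{T})=o(n^d).
$$

2. Let $U\not\subset D$. Since $\Gamma$ is smooth, $U$ contains a ball whose closure is disjoint from $\overline D$. As $I(\lambda,U)$ is monotone in $U$, we may replace $U$ by this ball. By \eqref{submod} and Lemma~\ref{l11},
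$$
I(\lambda,U)\geq\Phi(\abs{T}+T_0+T_U)-\Phi(\abs{T}+T_0)\geq\Phi(T_0+T_U)-\Phi(T_0)-o(n^d).
$$
Apply Lemma~\ref{l9} with $K=\overline{D_s}$ for a small $s>0$, and let $k$ be the integer part of $n/(2C_0+2)$. For $g\in\Lc_k$, interior estimates give
$$
((T_0+\lambda)g,g)\leq C\sup_K\abs{u_g}^2+\lambda\norm{g}^2\leq Ce^{-2k}(T_Ug,g).
$$
So the operator $(T_0+\lambda)^{-1/2}T_U(T_0+\lambda)^{-1/2}$ has at least $ck^{d-1}$ eigenvalues which are not less than $e^{2k}/C$. Hence $\Phi(T_0+T_U)-\Phi(T_0)\geq cn^d$, which proves (ii). By (i) and (ii), $D$ is the union of all balls $U$ with $I(\lambda,U)=o(n^d)$.

3. The sum \eqref{picard} is a lower semicontinuous function of $z$, so the set where it does not exceed a given integer is closed. Suppose that such a set contains a ball $U$ with $\overline U\subset\Omega\setminus\overline D$. Then
$$
I(\lambda,U)\leq\Tr\bigl((\abs{T}+\lambda)^{-1}T_U\bigr)=\int_U\sum_j\frac{\abs{\nabla u_j(z)}^2}{\abs{\lambda_j}+\lambda}\,dz=O(1),
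$$
contrary to (ii). Thus these sets are nowhere dense in $\Omega\setminus\overline D$, and Baire's theorem gives the last assertion. \qed

\end{document}
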